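# The centre of the ring of fractions of an Iwasawa algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We determine the centre of the ring of fractions of the Iwasawa algebra of an arbitrary compact $p$-adic analytic group, both in characteristic $p$ and in characteristic $0$. It is the total ring of fractions of the centre of the algebra. In particular, if $G$ is uniform, or more generally $p$-valuable, then the skew fields of fractions of $\mathbb F_p[[G]]$ and $\mathbb Z_p[[G]]$ have centres $\operatorname{Frac}\mathbb F_p[[Z(G)]]$ and $\operatorname{Frac}\mathbb Z_p[[Z(G)]]$. These skew fields are the rings over which the ranks of Iwasawa modules are defined. Their centres are tied to the problem of describing two-sided ideals, surveyed in [AB], because the denominators of a central fraction form such an ideal.

The centre of the Iwasawa algebra of a $p$-valuable group was found by Ardakov [A1]. This does not settle the question for fractions, since there is no evident reason for a central fraction to have a central denominator. In characteristic $p$, two cases follow from results on ideals. One is that of nilpotent $p$-valuable groups, by the control theorem of [A2]. The other is that of torsion-free groups with split semisimple Lie algebra, under restrictions on $p$, by the absence of reflexive ideals proved in [AWZ1] and [AWZ2]. We know of no earlier treatment of the general case. Our proof uses no information about two-sided ideals and places no restriction on $p$ or on the Lie algebra. It also computes the centralizer of every subgroup. It does not address the rings of fractions of proper prime quotients.

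The method is to regard a fraction as a generalized measure on the group, with a support, and to show that a fraction fixed by a conjugation is supported on the periodic points of that conjugation. The device of comparing leading terms under the $p^n$-th powers of an automorphism is used in [Ch], [AWZ1] and [A2]. We apply it after restricting the fraction to a small neighbourhood of one point of its support, where a single term dominates. The passage from the support back to a subgroup is a variant of the theory of controller subgroups in [A3].

Section 2 contains the estimate on which everything rests. Supports are introduced in Section 3.1 and the basic theorem is proved in Section 3.2. The centre and the centralizers are computed in Sections 3.3 and 3.4. In Section 4 the same estimate is used to compare the subrings attached to two closed subgroups.

## 2. Notation and a basic estimate

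Let $p$ be any prime. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field $k$. Throughout, $R$ is either $k$ or $\mathcal O$, and $F$ is its field of fractions. For a profinite group $G$ we write
$$RG=\varprojlim R[G/N],$$
the limit being over the open normal subgroups $N$. We identify $RG$ with the ring of $R$-valued measures on $G$.

Let $G$ be a compact $p$-adic analytic group. Its closed subgroups $H$ are again such groups, and the rings $RH$ are left and right Noetherian ([La], V.2.2.4). We fix an open normal uniform subgroup $U$ of $G$ ([DDMS], Cor. 8.34) and set $e=[G:U]$. We use the following standard facts from [DDMS], Chapters 4, 7 and 9.

1. There is a homeomorphism $\log:U\to L$ onto a Lie algebra $L$, free of finite rank over $\mathbb Z_p$, with $\log(u^a)=a\log u$. In particular, $u^m=v^m$ with $m\ge1$ implies $u=v$. The group law is given by the Campbell–Hausdorff series, and $[L,L]\subset pL$, with $[L,L]\subset 4L$ if $p=2$.

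2. The sets $U_n=\log^{-1}(p^nL)$, $n\ge0$, are characteristic open subgroups of $U$. They satisfy $[U_m,U_n]\subset U_{m+n+1}$.

3. If $\mathfrak m\subset L$ is a Lie subalgebra with $L/\mathfrak m$ torsion-free, then $M=\log^{-1}\mathfrak m$ is a closed uniform subgroup with Lie algebra $\mathfrak m$ (Prop. 4.31).

4. The powers of the augmentation ideal $J$ of $kU$ are closed and have zero intersection. The associated graded ring is the symmetric algebra of $\bar L=k\otimes L$, and the class of $u-1$ in $J/J^2$ is the image of $\log u$ (Th. 7.24).

The coefficients of degree $m$ in the Campbell–Hausdorff series have $p$-adic valuation at least $-(m-1)/(p-1)$. Hence
$$\log(ac)\equiv\log a+\log c \pmod{p^{j+1}L}\qquad (a\in U,\ c\in U_j).\tag{2.1}$$

By fact 4, $kU$ is a domain, and therefore so is $\mathcal OU$. For a closed subgroup $H\subset U$, the Noetherian domain $RH$ has a skew field of fractions $Q(H)\subset Q(U)$.

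For any closed subgroup $H\subset G$, the ring $RH$ is a crossed product of $R(H\cap U)$ with a finite group. The non-zero elements of $R(H\cap U)$ form an Ore set in it ([Pa], Lemma 37.7). The localization
$$Q(H)=\bigoplus_{h\in H/(H\cap U)}h\,Q(H\cap U)\tag{2.2}$$
is Artinian, so it is the classical ring of fractions of $RH$ and does not depend on $U$. Formula (2.2) exhibits $Q(H)$ as a subring of $Q(G)$. We write $Q_k$ or $Q_{\mathcal O}$ when the coefficients have to be specified.

The $J$-adic order is a valuation $v$ on $kU$, and it extends to $Q_k(U)$. Taking leading forms gives a homomorphism
$$\operatorname{gr}:Q_k(U)^\times\longrightarrow(\operatorname{Frac}\operatorname{Sym}\bar L)^\times$$
which is trivial on $U$. If a finite sum of non-zero elements vanishes, then the leading forms of the terms of least valuation have sum zero.

Suppose that $\log u=p^j\xi$ with $\xi\in L\setminus pL$. Then $u-1=(w-1)^{p^j}$ in $kU$, where $\log w=\xi$. Writing $\bar\xi$ for the image of $\xi$ in $\bar L$, we obtain
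$$v(u-1)=p^j,\qquad \operatorname{gr}(u-1)=\bar\xi^{\,p^j}.\tag{2.3}$$

For the rest of this section, $s$ and $t$ are distinct elements of $U$, and we write
$$\log t-\log s=p^r\xi,\qquad \xi\in L\setminus pL .$$
We fix a non-zero $y\in Q(U_r)$ and put
$$z_n=s^{-p^n}\,y\,t^{p^n}-y .$$

**Lemma 2.1.** *Let $R=k$. For all sufficiently large $n$ we have $z_n\neq0$ and*
$$\operatorname{gr}z_n=\bar\xi^{\,p^{n+r}}\operatorname{gr}y .$$

**Proof.** Set $c_n=s^{-p^n}t^{p^n}$ and $\theta_n(x)=s^{-p^n}xs^{p^n}$. Then
$$z_n=\theta_n(y)(c_n-1)+\bigl(\theta_n(y)-y\bigr).\tag{2.4}$$

Let $j$ be such that $c_n\in U_j\setminus U_{j+1}$. Applying (2.1) to $t^{p^n}=s^{p^n}c_n$ gives $\log c_n\equiv p^{n+r}\xi \pmod{p^{j+1}L}$, so $j=n+r$. By (2.3), the first term of (2.4) has valuation $v(y)+p^{n+r}$ and leading form $\bar\xi^{\,p^{n+r}}\operatorname{gr}y$.

We now bound the second term. For $u\in U_r$ we have $\theta_n(u)u^{-1}\in[U_n,U_r]\subset U_{n+r+1}$. By (2.3), the inequality
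$$v\bigl(\theta_n(a)-a\bigr)\ge p^{n+r+1}$$
holds for $a\in U_r$. By linearity and continuity it holds for all $a\in kU_r$. Write $y=ab^{-1}$ with $a,b\in kU_r$. The identity
$$\theta_n(y)-y=\bigl(\theta_n(a)-a\bigr)\theta_n(b)^{-1}-y\bigl(\theta_n(b)-b\bigr)\theta_n(b)^{-1},$$
together with $v(\theta_n(b))=v(b)$, gives
$$v\bigl(\theta_n(y)-y\bigr)\ge p^{n+r+1}-v(b)-|v(y)| .$$
For large $n$ this exceeds $v(y)+p^{n+r}$, and the lemma follows. $\square$

**Lemma 2.2.** *Let $R$ be $k$ or $\mathcal O$. Let $\mathfrak m$ and $M$ be as in fact 3, and suppose that $\xi\notin\mathfrak m+pL$. Then there is an $n_0$ such that the elements $z_n$, $n\ge n_0$, are left linearly independent over $Q(M)$.*

**Proof.** Suppose first that $R=k$, and take $n_0$ from Lemma 2.1. Put $\bar{\mathfrak m}=k\otimes\mathfrak m$. By fact 4, the inclusion $kM\subset kU$ induces on graded rings the natural map $\operatorname{Sym}\bar{\mathfrak m}\to\operatorname{Sym}\bar L$. This map is injective because $L/\mathfrak m$ is torsion-free. Hence the leading forms of the non-zero elements of $Q(M)$ lie in the field $E=\operatorname{Frac}\operatorname{Sym}\bar{\mathfrak m}$.

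Suppose that $\sum a_nz_n=0$ is a non-trivial relation with $a_n\in Q(M)$. Taking the terms of least valuation and dividing by $\operatorname{gr}y$, we get
$$\sum_{n\in I}(\operatorname{gr}a_n)\,\bar\xi^{\,p^{n+r}}=0$$
for a non-empty finite set $I$. This is impossible, since $\bar\xi\notin\bar{\mathfrak m}$ is transcendental over $E$.

Now let $R=\mathcal O$. Since $kU$ is a domain, the $\varpi$-adic order is a valuation on $\mathcal OU$, and it extends to $Q_{\mathcal O}(U)$. Its residue skew field contains $kU$, and hence $Q_k(U)$. Let $H\subset U$ be a closed subgroup. As $\varpi$ is central and $kH\to kU$ is injective, an element of $Q_{\mathcal O}(H)$ of non-negative order can be written as $ab^{-1}$, with $a,b\in\mathcal OH$ and $b$ of order $0$. Its reduction therefore lies in $Q_k(H)$.

After multiplying $y$ by a power of $\varpi$, we may assume that it has order $0$. Its reduction is a non-zero element of $Q_k(U_r)$, and we take the $n_0$ belonging to that element. A non-trivial relation $\sum a_nz_n=0$ over $Q_{\mathcal O}(M)$ can be scaled so that the least order of a coefficient is $0$. Its reduction is a non-trivial relation over $Q_k(M)$, which contradicts the first part of the proof. $\square$

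## 3. Centres and centralizers

### 3.1. Preliminaries on supports

For every $n$, formula (2.2) with $U_n$ in place of $U$ gives
$$Q(G)=\bigoplus_{g\in G/U_n}g\,Q(U_n).$$
Each of these decompositions refines the preceding one. A compact open set $\Omega\subset G$ is a union of cosets of some $U_n$. For $x\in Q(G)$, we let $x_\Omega$ be the sum of the corresponding components of $x$. This does not depend on $n$. If $x\in RG$, then $x_\Omega$ is the restriction of the measure $x$ to $\Omega$. Since $G$ normalizes $Q(U_n)$, we have
$$(gxh)_{g\Omega h}=g\,x_\Omega\,h\qquad(g,h\in G).\tag{3.1}$$

We define the *support* of $x$ by
$$\operatorname{supp}x=\{g\in G:\ x_{gU_n}\ne0\ \text{for all } n\}.$$
A non-zero component at level $n$ has a non-zero component at level $n+1$. By compactness, $x_\Omega\neq0$ if and only if $\Omega$ meets $\operatorname{supp}x$. In particular, every non-zero element has non-empty support. By (3.1), $\operatorname{supp}(gxh)=g(\operatorname{supp}x)h$.

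**Proposition 3.1.** *Let $H$ be a closed subgroup of $G$ and let $x\in Q(G)$. Then $x\in Q(H)$ if and only if $\operatorname{supp}x\subset H$.*

**Proof.** For each $n$, the support of $x$ lies in $HU_n$ if and only if $x\in Q(HU_n)$. Since $H=\bigcap_n HU_n$, the elements of $Q(H)$ are supported in $H$.

Conversely, suppose that $\operatorname{supp}x\subset H$. Then $x=\sum hx_h$, where $h$ runs over representatives of $H/(H\cap U)$ and each $x_h\in Q(U)$ is supported in $H\cap U$. By (2.2), we may therefore assume that $G=U$.

We know that $x\in Q(HU_n)$ for all $n$. Left multiplication by $x$ thus preserves each summand of $Q(U)=\bigoplus_g Q(HU_n)g$. In other words,
$$(xa)_\Omega=x\,a_\Omega\qquad\text{for } a\in Q(U)\text{ and }\Omega=HU_ng.\tag{3.2}$$

Put $Y=H\backslash U$ and choose a continuous section $\sigma:Y\to U$ ([Se], I.1.2). The map $(h,\eta)\mapsto h\sigma(\eta)$ identifies $H\times Y$ with $U$. Let $f:U\to H$ be the first projection, and let $\pi:RU\to RH$ be the push-forward of measures under $f$.

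Choose a non-zero $a\in RU$ with $xa\in RU$. If $\pi(a_\Omega)$ were zero for every set $\Omega=HU_ng$, then the measure $a$ would vanish on all compact open rectangles of $H\times Y$, and so would be zero. By (3.2), we may replace $a$ by a suitable $a_\Omega$ and assume that $\pi(a)\neq0$.

For each $n$, choose representatives $g_i\in\sigma(Y)$ of the cosets in $HU_n\backslash U$. Define $f_n:U\to U$ by $f_n(u)=ug_i^{-1}$ for $u\in HU_ng_i$. The push-forward under $f_n$ is
$$\pi_n(z)=\sum_i z_{HU_ng_i}\,g_i^{-1}\qquad(z\in RU).$$
Hence (3.2) gives $\pi_n(xa)=x\,\pi_n(a)$.

If $g_i=\sigma(\eta_i)$ and $\eta\in\eta_iU_n$, then $f_n(h\sigma(\eta))=h\,\sigma(\eta)\sigma(\eta_i)^{-1}$. Since $\sigma$ is uniformly continuous, $f_n$ converges uniformly to $f$. Therefore $\pi_n(z)\to\pi(z)$ for every $z\in RU$.

Write $x=b^{-1}c$ with $b,c\in RU$. Then $b\,\pi_n(xa)=c\,\pi_n(a)$ is an identity in the topological ring $RU$, and in the limit it gives $b\,\pi(xa)=c\,\pi(a)$. Thus
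$$x=\pi(xa)\,\pi(a)^{-1}\in Q(H).\qquad\square$$

### 3.2. The basic theorem

**Theorem 3.2.** *Let $s,t\in G$ and $x\in Q(G)$. Suppose that the elements $s^{-j}xt^j$, $j\geq0$, span a finite-dimensional vector space over $F$. Then*
$$s^e g=g\,t^e\qquad\text{for every } g\in\operatorname{supp}x .$$
*In particular, this conclusion holds if $sx=xt$.*

**Proof.** Replacing $x$ by $g^{-1}x$ and $s$ by $g^{-1}sg$, we may assume that $g=1$. Replacing $s$ and $t$ by their $e$-th powers, we may assume that they lie in $U$. It then suffices to prove that $s=t$.

Suppose not, and write $\log t-\log s=p^r\xi$ with $\xi\in L\setminus pL$. Since $1\in\operatorname{supp}x$, the component $y=x_{U_r}$ is a non-zero element of $Q(U_r)$. For $n\ge r$, both $s^{p^n}$ and $t^{p^n}$ lie in $U_r$, so (3.1) gives
$$\bigl(s^{-p^n}xt^{p^n}-x\bigr)_{U_r}=s^{-p^n}yt^{p^n}-y .$$
By hypothesis, the left-hand sides span a finite-dimensional space over $F$. By Lemma 2.2 with $\mathfrak m=0$, the right-hand sides with $n$ large are linearly independent over $F$. This is a contradiction. $\square$

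### 3.3. The centre

Let $\Delta=C_G(U)$. Since roots are unique in $U$, this is the group of elements of $G$ with open centralizer, so it does not depend on $U$.

**Theorem 3.3.** *Let $G$ be a compact $p$-adic analytic group, and let $R$ be $k$ or $\mathcal O$.*

*(i) If the $G$-conjugates of $x\in Q(G)$ span a finite-dimensional vector space over $F$, then $x\in Q(\Delta)$.*

*(ii) The centre of $Q(G)$ is the total ring of fractions of the centre of $RG$.*

**Proof.** (i) Let $g\in\operatorname{supp}x$ and $u\in U$. Theorem 3.2 with $s=t=u$ gives $(g^{-1}ug)^e=u^e$. Both $u$ and $g^{-1}ug$ lie in $U$, so they are equal. Hence $\operatorname{supp}x\subset\Delta$, and Proposition 3.1 applies.

(ii) The group $A=\Delta\cap U$ is the centre of $U$. Thus $RA$ is a commutative domain, on which $G$ acts through the finite group $G/U$. Let $B$ be the ring of invariants. It is central in $RG$, and its non-zero elements are units of $Q(G)$.

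Every non-zero element of $RA$ divides the product of its $G/U$-conjugates, which is a non-zero element of $B$. By (2.2), every element of $Q(\Delta)$ therefore has the form $ab^{-1}$ with $a\in R\Delta$ and $b\in B\setminus\{0\}$. If $x$ is central in $Q(G)$, then it has this form by (i), and $a=xb$ is central in $RG$. Conversely, every such quotient with $a$ central is central. Hence
$$Z(Q(G))=Z(RG)\,\bigl[(B\setminus\{0\})^{-1}\bigr].$$

This ring lies in $Q(\Delta)$, so it is finite-dimensional over the field $\operatorname{Frac}B$. Every non-zero-divisor of $Z(RG)$ remains a non-zero-divisor in it, and is therefore a unit. This proves (ii). $\square$

Recall that the $p$-valuable groups of finite rank, in the sense of Lazard, include the uniform groups and their closed subgroups. For such a group $G$, roots are unique in $G$ and $RG$ is a domain ([La], III.2). Thus $Q(G)$ is a skew field.

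**Corollary 3.4.** *(i) If $G$ is $p$-valuable, then the centre of the skew field $Q(G)$ is $Q(Z(G))$.*

*(ii) If the Lie algebra of $G$ has zero centre and $G$ has no non-trivial finite normal subgroup, then the centre of $Q(G)$ is $F$.*

**Proof.** In case (i), an element of $\Delta$ commutes with $h^e$ for every $h\in G$, and hence with $h$. Thus $\Delta=Z(G)$. In case (ii), the centre of $U$ is trivial, so $\Delta$ is a finite normal subgroup and $\Delta=1$. Both statements now follow from Theorem 3.3(i). $\square$

**Examples** (with $p$ odd and $d\ge1$).

| $G$ | centre of $Q(G)$ |
|---|---|
| a torsion-free compact open subgroup of the $\mathbb Q_p$-points of any semisimple group | $F$ |
| $1+pM_d(\mathbb Z_p)$ | $\operatorname{Frac}R[[T]]$ |
| $\mathbb Z_p^d\rtimes(1+pM_d(\mathbb Z_p))$ | $F$ |
| $\mathbb Z_p^d\rtimes(1+p\mathbb Z_p)$, with the scalar action | $F$ |

In the last two cases, the augmentation ideal of $\mathbb Z_p^d$ generates a non-zero ideal of $RG$ which meets the centre trivially. So Theorem 3.3 cannot be proved by showing that all non-zero ideals contain non-zero central elements.

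### 3.4. Centralizers and conjugacy

**Theorem 3.5.** *Let $H$ be a closed subgroup of $G$, and put $C=C_G(H\cap U)$. The centralizer of $H\cap U$ in $Q(G)$ is $Q(C)$. Consequently, the centralizer of $H$ is the ring of invariants of the finite group $H/(H\cap U)$ in $Q(C)$.*

**Proof.** Clearly $Q(C)$ commutes with $H\cap U$. Conversely, suppose that $x$ commutes with $H\cap U$. Theorem 3.2 and the uniqueness of roots in $U$ show that $\operatorname{supp}x\subset C$. By Proposition 3.1, $x\in Q(C)$. $\square$

For $p$-valuable groups no passage to an open subgroup is needed, and we can also solve the twisted equations.

**Theorem 3.6.** *Let $G$ be $p$-valuable, and let $(s_i)_{i\in I}$ and $(t_i)_{i\in I}$ be families of elements of $G$. Suppose that the space*
$$X=\{x\in Q(G):\ s_ix=xt_i\ \text{for all } i\in I\}$$
*is non-zero. Then $X$ contains an element $g$ of $G$, and $X=g\,Q(C)$, where $C$ is the centralizer in $G$ of all the $t_i$.*

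**Proof.** Let $g$ lie in the support of a non-zero element of $X$. By Theorem 3.2, $(g^{-1}s_ig)^e=t_i^e$ for all $i$. Since roots are unique in $G$, we get $s_ig=gt_i$, that is, $g\in X$.

The same argument applies to every point of the support of every $x\in X$. Hence $\operatorname{supp}x\subset X\cap G=gC$, and Proposition 3.1 gives $g^{-1}x\in Q(C)$. The inclusion $gQ(C)\subset X$ is clear. $\square$

**Corollary 3.7.** *Let $G$ be $p$-valuable.*

*(i) The centralizer in $Q(G)$ of any subset $S\subset G$ is $Q(C_G(S))$.*

*(ii) If $A$ is a maximal abelian subgroup of $G$, then $Q(A)$ is a maximal subfield of $Q(G)$.*

*(iii) Two elements of $G$ which are conjugate in $Q(G)^\times$ are conjugate in $G$.*

*(iv) The normalizer of $G$ in $Q(G)^\times$ is $G\cdot Q(Z(G))^\times$.*

**Proof.** Parts (i) and (iii) are special cases of Theorem 3.6. Part (ii) follows from (i), because $C_G(A)=A$. For (iv), let $x$ normalize $G$, and apply Theorem 3.6 to the families $t_h=h$ and $s_h=xhx^{-1}$, indexed by $h\in G$. $\square$

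## 4. Pairs of subgroups

So far Lemma 2.2 has been used only with $\mathfrak m=0$. The general case shows that if $Q(K)$ is conjugate into $Q(H)$ inside $Q(G)$, then an open subgroup of $K$ is conjugate into $H$ inside $G$. The formulation in terms of bimodules is modelled on Popa's intertwining criterion for von Neumann algebras [Po], although no result of that theory is needed.

We write $\mathfrak h,\mathfrak k\subset\mathbb Q_p\otimes L$ for the Lie algebras of closed subgroups $H,K$ of $G$.

**Theorem 4.1.** *Let $G$ be a compact $p$-adic analytic group, and let $H$ and $K$ be closed subgroups. Let $W\subset Q(G)$ be a finitely generated left $Q(H)$-module with $WK\subset W$. If $x\in W$ and $g\in\operatorname{supp}x$, then $\operatorname{Ad}(g)\mathfrak k\subset\mathfrak h$.*

**Proof.** Replacing $W$, $x$ and $K$ by $Wg^{-1}$, $xg^{-1}$ and $gKg^{-1}$, we may assume that $g=1$. Put $\mathfrak m=\mathfrak h\cap L$ and $M=\log^{-1}\mathfrak m$. The groups $H$ and $M$ have the same Lie algebra over $\mathbb Q_p$, so $H\cap M$ is open in both.

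Suppose that $\mathfrak k\not\subset\mathfrak h$, and choose $t\in K\cap U$ with $\log t\notin\mathfrak m$. As $\mathfrak m$ is closed, there is a largest $r\ge0$ such that $\log t\in\mathfrak m+p^rL$. Choose $s\in M$ and $\xi\in L$ with
$$\log t-\log s=p^r\xi .$$
By the maximality of $r$, we have $\xi\notin\mathfrak m+pL$.

The group $H_0=H\cap M\cap U_r$ is open in $H$, so $W$ is finite-dimensional over the skew field $Q(H_0)$. The map $w\mapsto w_{U_r}$ is left $Q(H_0)$-linear. Hence the image $W'\subset Q(U_r)$ of $W$ is also finite-dimensional over $Q(H_0)$.

Put $y=x_{U_r}$, which is non-zero. For large $n$ we have $s^{p^n}\in H_0$ and $t^{p^n}\in K\cap U_r$. Therefore $W'$ contains
$$\bigl(s^{-p^n}xt^{p^n}-x\bigr)_{U_r}=s^{-p^n}yt^{p^n}-y .$$
By Lemma 2.2, infinitely many of these elements are left linearly independent over $Q(M)$, and hence over $Q(H_0)$. This is a contradiction. $\square$

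**Corollary 4.2.** *Let $H$ and $K$ be closed subgroups of $G$, and let $x$ be a unit of $Q(G)$.*

*(i) If $xKx^{-1}\subset Q(H)$, then an open subgroup of $K$ is conjugate in $G$ to a subgroup of $H$.*

*(ii) If $xQ(K)x^{-1}=Q(H)$, then $\mathfrak k$ and $\mathfrak h$ are conjugate under $G$.*

*(iii) Suppose that $H$ is the full stabilizer of $\mathfrak h$ in $G$. Then every unit of $Q(G)$ which normalizes $Q(H)$ lies in $Q(H)$. Moreover, no subring of $Q(G)$ properly containing $Q(H)$ is finitely generated as a left $Q(H)$-module.*

**Proof.** For (i), apply Theorem 4.1 to $W=Q(H)x$ and any $g\in\operatorname{supp}x$.

For (ii), the same argument applied to $x^{-1}$ shows that $\dim\mathfrak h\le\dim\mathfrak k$. The inclusion $\operatorname{Ad}(g)\mathfrak k\subset\mathfrak h$ is therefore an equality.

For (iii), take $K=H$. Let $W$ be either $Q(H)x$, where $x$ normalizes $Q(H)$, or a subring containing $Q(H)$ and finitely generated over it. By Theorem 4.1, every element of $W$ is supported in the stabilizer of $\mathfrak h$, which is $H$. Proposition 3.1 gives $W\subset Q(H)$. $\square$

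**Example.** Let $p$ be odd, let $R=\mathbb F_p$, and let $G$ be the kernel of $SL_2(\mathbb Z_p)\to SL_2(\mathbb F_p)$. The centre of $Q(G)$ is $\mathbb F_p$. The diagonal subgroup and the upper unipotent subgroup give two maximal subfields of $Q(G)$, both isomorphic to $\mathbb F_p((T))$. By Corollary 4.2 they are not conjugate, and the first is normalized only by its own non-zero elements.
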